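# Commuting difference operators of all ranks and types

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the commutative algebras of scalar difference operators that contain a two-sided operator with nowhere vanishing extreme coefficients. The rank is arbitrary, no genericity is assumed, and the spectral curve may be singular, reducible or non-reduced. We then solve the problem of types left open by Krichever and Novikov: a type occurs if and only if it satisfies an explicit proportionality condition. In particular, both of their conjectures on types are false. We also describe the functional parameters and decide, for integral curves, which types occur for maximal commutative algebras.

## 1. Introduction

### 1.1. The problem and earlier results

Let $\mathcal D$ be the algebra of finite sums $\sum b_i(n)T^i$, where the $b_i$ are arbitrary complex sequences on $\mathbb Z$ and $(Ty)_n=y_{n+1}$. An operator
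$$L=\sum_{i=-q}^{p}u_i(n)T^i,\qquad p,q\ge 1,$$
is *regular of bi-order $(p,q)$* if $u_p$ and $u_{-q}$ vanish nowhere. A *gauge transformation* is conjugation by a nowhere vanishing sequence.

Krichever and Novikov [KN] study commuting regular operators $L,A$ of bi-orders
$$(r_+n_+,\,r_-n_-),\qquad (r_+m_+,\,r_-m_-),\qquad \gcd(n_\pm,m_\pm)=1. \tag{1}$$
The *type* of such a pair is a list of nonzero pairs $(\mu_i^+|\mu_i^-)$ of nonnegative integers with $\sum_i\mu_i^\pm=r_\pm$. It records the multiplicities of the eigenvalues of $A$ on the two spaces of formal solutions of $L\psi=E\psi$ at $E=\infty$; see §5.1. An entry is *glued* if $\mu_i^+\mu_i^->0$.

Rank one algebras with two points at infinity were classified by Mumford [Mu] and Krichever [Kr]; see also [KS, Theorem 5.12]. Periodic operators were treated in [vMM]. The strongest general results I know are those of [KN]. They cover three families of types, for smooth curves and generic data:

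- rank one, with entries $(1|0)$ and $(0|1)$ and distinct leading eigenvalues (Theorems 2.1–2.2);
- the two-point type $\{(r|0),(0|r)\}$ (Theorems 2.3–2.4);
- the one-point type $\{(r_+|r_-)\}$ (Theorems 2.5–2.7).

The construction of all possible types is left open in [KN, §§2.4–2.5], with two conjectures and one proposed restriction.

- **(C1)** A list without glued entries is a type, provided the same values of $\mu$ occur among the entries $(\mu|0)$ and among the entries $(0|\mu)$.
- **(C2)** Every list of glued entries is a type.
- **(C3)** A type containing $(\mu|0)$ must contain $(0|\mu)$.

Later work produced explicit one-point operators of rank two [Mi, MM1] and operators containing no negative powers of $T$ [MM2]. The introduction of [MM2] records that the classification is incomplete.

### 1.2. Spectral data

Let $R\neq0$ be a commutative $\mathbb C[E]$-algebra that is free of finite rank. A *realization* of $R$ is an embedding $R\to\mathcal D$ that sends $E$ to a regular operator.

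Put $t=1/E$, $O=\mathbb C[[t]]$, $K=\mathbb C((t))$, and $\hat M=M\otimes_{\mathbb C[E]}K$ for any $\mathbb C[E]$-module $M$. A *lattice* in a finite-dimensional $K$-space is the $O$-span of a basis.

A *local datum* consists of two $\hat R$-modules $W^+,W^-$, of $K$-dimensions $p,q\ge1$, and two chains of lattices
$$\Lambda^+_n\subset\Lambda^+_{n+1}\subset W^+,\qquad W^-\supset\Lambda^-_n\supset\Lambda^-_{n+1}\qquad(n\in\mathbb Z).$$
We require the successive quotients to be one-dimensional, and
$$E\Lambda_n^+=\Lambda^+_{n+p},\qquad E\Lambda^-_n=\Lambda^-_{n-q}.$$
Write $\Lambda_n=\Lambda_n^+\oplus\Lambda_n^-$.

A *spectral datum* is a faithful $R$-module $M$, free of finite rank over $\mathbb C[E]$, together with a local datum and an $\hat R$-linear identification $\hat M=W^+\oplus W^-$. It is *nonspecial* if
$$\hat M=M\oplus\Lambda_n\qquad\text{for all }n\in\mathbb Z.$$

Geometrically, $(M,\Lambda_n)$ is a sheaf $\mathcal F_n$ on a compactification of the spectral curve $\operatorname{Spec}R$, and nonspeciality says that $H^0(\mathcal F_n)=H^1(\mathcal F_n)=0$.

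Suppose $R$ is reduced. Let $\Sigma$ be the set of poles of $E$ on the smooth projective model of $\operatorname{Spec}R$. For $P\in\Sigma$, let $\kappa_P$ be the order of the pole and $K_P$ the field of Laurent series at $P$. Then
$$\hat R=\prod_{P\in\Sigma}K_P,\qquad [K_P:K]=\kappa_P,\qquad W^\pm\cong\bigoplus_{P\in\Sigma}K_P^{\mu_P^\pm}.$$
We call the integers $\mu_P^\pm$ the *multiplicities*. When $R$ is a domain, the *rank* is the rank of $M$ over $R$.

### 1.3. New results

**Theorem A (classification).**

1. A commutative subalgebra of $\mathcal D$ containing a regular operator $L$ is free of finite rank over $\mathbb C[L]$.
2. Gauge classes of realizations of $R$ correspond bijectively to isomorphism classes of nonspecial spectral data.
3. An element $f\in R$ is realized by a regular operator of bi-order $(a,b)$ if and only if $f\Lambda_n^+=\Lambda^+_{n+a}$ and $f\Lambda_n^-=\Lambda^-_{n-b}$ for all $n$.
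4. The centralizer of $R$ in $\mathcal D$ is anti-isomorphic to the algebra of $R$-endomorphisms of $M$ that preserve $W^+$ and $W^-$.

This dictionary follows the pattern of [Mu, SW, Mul] and uses two opposite completions, as in [UT]. The main question is when its infinitely many vanishing conditions can be satisfied.

**Theorem B (existence on a given curve).** Let $R$ be reduced, and let $\Sigma_j\subset\Sigma$ be the set of points on its $j$-th irreducible component. Given integers $\mu_P^\pm\ge0$, put
$$p_j=\sum_{P\in\Sigma_j}\kappa_P\mu_P^+,\qquad q_j=\sum_{P\in\Sigma_j}\kappa_P\mu_P^-.$$
A realization with these multiplicities exists if and only if

1. $\mu_P^++\mu_P^-$ is constant on each $\Sigma_j$, and
2. all $p_j,q_j$ are positive and $p_j/q_j$ does not depend on $j$.

If $R$ is a domain, the two lattice chains can also be prescribed arbitrarily.

For a list of nonzero pairs $(\mu_i^+|\mu_i^-)$ with sums $r_\pm\ge1$, put
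$$r_\pm(\mu)=\sum_{i:\ \mu_i^++\mu_i^-=\mu}\mu_i^\pm .$$
Call the list *balanced* if $r_+(\mu)/r_+=r_-(\mu)/r_-$ for every $\mu$.

Call a pair $(L,A)$ *irreducible* if no partition of $\mathbb Z$ into two nonempty sets makes both operators block upper triangular. This implies irreducibility in the sense of [KN].

**Theorem C (the possible types).** A list is the type of a commuting pair if and only if it is balanced.

A balanced list occurs for every choice of coprime pairs of positive integers $(n_+,m_+)$ and $(n_-,m_-)$ in (1), subject only to the necessary condition that these pairs coincide if there is a glued entry. If $m_+>n_+$ and $m_->n_-$, it occurs for an irreducible pair.

Consequently (C1), (C2) and (C3) all fail.

- The list $\{(1|0),(2|0),(0|1),(0|1),(0|2)\}$ satisfies the hypothesis of (C1) but is not a type.
- The list $\{(1|1),(2|1)\}$ is not a type, contrary to (C2).
- The list $\{(2|0),(1|1)\}$ is a type, contrary to (C3). Explicit operators are given in §5.5.

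**Theorem D (parameters and maximality).** Let $R$ be a domain, and fix multiplicities allowed by Theorem B, with rank $\mu$.

1. Every realization lies in a family with the same module and local datum, depending on $\nu=2\sum_P\mu_P^+\mu_P^-$ formal power series. The series are arbitrary outside countably many hypersurfaces. Gauge equivalences within the family come from a fixed subgroup of $GL_{p+q}(\mathbb C)$.
2. Some realization is a maximal commutative subalgebra of $\mathcal D$ if and only if $\mu=1$ or $\nu>0$. If $\nu=0$, every realization is contained in a commutative domain of rank one.

In particular, all the two-point algebras of rank $r$ in [KN] are subalgebras of rank one algebras.

The last result determines exactly which sheaves occur in the one-point case, on singular curves as well as smooth ones.

**Theorem E.** Let $X$ be an integral projective curve, $P$ a smooth point, $R=\mathcal O(X\setminus P)$, and $E\in R$ nonconstant. Let $\mathcal F$ be a torsion-free sheaf of rank $r_++r_-$, where $r_\pm\ge1$. The following are equivalent.

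1. $H^0(\mathcal F)=H^1(\mathcal F)=0$.
2. $\mathcal F$ is the sheaf $\mathcal F_0$ of a realization in which every function with a pole of order $k\geq1$ becomes a regular operator of bi-order $(kr_+,kr_-)$.

We do not treat the one-sided operators of [MM2] or the Toda flows, and we do not give closed formulas for the coefficients.

Two standard facts are used throughout. First, if $M$ is a free $\mathbb C[E]$-module of finite rank and $\Lambda\subset\hat M$ is a lattice, then $(M,\Lambda)$ is a vector bundle on $\mathbb P^1$ with
$$H^0=M\cap\Lambda,\qquad H^1=\hat M/(M+\Lambda).$$
These spaces are finite-dimensional, and the Euler characteristic satisfies
$$\chi(M,\Lambda)-\chi(M,\Lambda')=\dim\Lambda/\Lambda'\qquad(\Lambda'\subset\Lambda). \tag{2}$$
Second, an irreducible complex variety is not a countable union of proper closed subvarieties.

## 2. Proof of Theorem A

### 2.1. From operators to data

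Let $R\subset\mathcal D$ be commutative, and let $E=L\in R$ be regular of bi-order $(p,q)$. Let $V$ be the vector space with basis $e_n$, $n\in\mathbb Z$. The algebra $\mathcal D$ acts faithfully on $V$ from the right, by
$$e_n\sum_i b_iT^i=\sum_i b_i(n)e_{n+i}.$$
We write the action of $R$ on the left.

Let $V^+$ be the space of formal series $\sum c_me_m$ with support bounded above, and $V^-$ the space of those with support bounded below. Put
$$\Lambda_n^+=\Big\{\sum_{m<n}c_me_m\Big\}\subset V^+,\qquad \Lambda_n^-=\Big\{\sum_{m\ge n}c_me_m\Big\}\subset V^-.$$
These filtrations define complete topologies, and $\mathcal D$ acts continuously.

A regular operator $B$ of bi-order $(a,b)$ raises the top index of a series by exactly $a$ and lowers the bottom index by exactly $b$. Solving for coefficients one at a time shows that $B$ is bijective on $V^\pm$ and that
$$\Lambda_n^+B=\Lambda^+_{n+a},\qquad \Lambda_n^-B=\Lambda^-_{n-b}. \tag{3}$$
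Conversely, if (3) holds for all $n$, then $e_nB$ has top index $n+a$ and bottom index $n-b$, so $B$ is regular. This gives part 3.

Applying (3) to $L$, we see that power series in $t=L^{-1}$ act on $V^\pm$. The space $\Lambda_n^+$ has $O$-basis $e_{n-p},\dots,e_{n-1}$, and $\Lambda_n^-$ has $O$-basis $e_n,\dots,e_{n+q-1}$. Every operator commuting with $L$ is $K$-linear on $V^\pm$, by continuity. We have obtained a local datum.

Embed $V$ diagonally in $V^+\oplus V^-$. The recurrence $Ee_n=\sum u_i(n)e_{n+i}$ shows that $e_{-q},\dots,e_{p-1}$ generate $V$ over $\mathbb C[E]$. Their images form a basis of
$$E\Lambda_0/\Lambda_0=(\Lambda_p^+/\Lambda_0^+)\oplus(\Lambda^-_{-q}/\Lambda^-_0).$$
By Nakayama's lemma they form an $O$-basis of $E\Lambda_0$. Hence they form a $\mathbb C[E]$-basis of $V$, and
$$\hat V=V^+\oplus V^-.$$
Since $R$ embeds in $\operatorname{End}_{\mathbb C[E]}V$, part 1 follows.

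A pair $(v^+,v^-)$ is congruent modulo $\Lambda_n$ to exactly one element of $V$. This element has the coefficients of $v^+$ at indices $\ge n$ and those of $v^-$ at indices $<n$. So the datum is nonspecial. Note also that
$$V\cap(\Lambda^+_{n+1}\oplus\Lambda^-_n)=\mathbb Ce_n. \tag{4}$$

### 2.2. From data to operators

Take a nonspecial datum. For $a\le b$ put $M_{a,b}=M\cap(\Lambda_b^+\oplus\Lambda_a^-)$. Nonspeciality at $a$ and at $b$ gives isomorphisms
$$M_{a,b}\cong\Lambda_b^+/\Lambda_a^+,\qquad M_{a,b}\cong\Lambda_a^-/\Lambda_b^-.$$
Choose a generator $e_n$ of the line $M_{n,n+1}$. Its two components generate $\Lambda^+_{n+1}/\Lambda^+_n$ and $\Lambda^-_n/\Lambda^-_{n+1}$. Hence $e_a,\dots,e_{b-1}$ is a basis of $M_{a,b}$. Since $M=\bigcup M_{a,b}$, the $e_n$ form a basis of $M$.

Let $\phi$ be a $\mathbb C[E]$-endomorphism of $M$ that preserves $W^\pm$. By periodicity of the chains, there is one integer $c\geq 0$ such that
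$$\phi\Lambda_n^+\subset\Lambda^+_{n+c},\qquad \phi\Lambda_n^-\subset\Lambda^-_{n-c}\qquad\text{for all }n.$$
Then $\phi e_n\in M_{n-c,\,n+c+1}$, so $\phi$ is given by a difference operator. Applying this to the elements of $R$ gives an embedding $R\to\mathcal D$. The element $Ee_n$ has top index $n+p$ and bottom index $n-q$, so $E$ becomes regular.

The projections $M\to W^\pm$ extend to isomorphisms of filtered spaces $V^\pm\to W^\pm$, because they are bijective on successive quotients and both sides are complete. These isomorphisms are continuous and $R$-linear, hence $\hat R$-linear. So §2.1 returns the datum we started with.

In the other direction, (4) recovers the basis of $V$ up to rescaling, and rescaling the basis is exactly a gauge transformation. This proves part 2.

An operator commuting with $R$ gives an $R$-endomorphism of $V$ that preserves $V^\pm$. The converse was proved above. This proves part 4. ∎

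The joint eigenfunctions at a point $x\in\operatorname{Spec}R$ are exactly the sequences $\ell(e_n)$, where $\ell$ is a linear form on $M/\mathfrak m_xM$. Thus $e_n$ is the vector Baker–Akhiezer function, and (4) characterizes it by its behaviour at infinity.

## 3. The balance condition

Fix a nonspecial datum and put $U=M\otimes_{\mathbb C[E]}\mathbb C(E)$.

**Lemma 1.** Let $U'\subset U$ be a $\mathbb C(E)$-subspace such that
$$\hat U'=(\hat U'\cap W^+)\oplus(\hat U'\cap W^-).$$
Let $p',q'$ be the $K$-dimensions of the two summands. Then $p'/p=q'/q$.

*Proof.* Put $M'=M\cap U'$ and $\Lambda'_n=\Lambda_n\cap\hat U'$. Since $M'\cap\Lambda'_n=0$, we have $\chi(M',\Lambda'_n)\le0$ for all $n$. For $k\in\mathbb Z$,
$$\Lambda_{kpq}=t^{-kq}\Lambda_0^+\oplus t^{kp}\Lambda_0^-.$$
The hypothesis and (2) therefore give
$$\chi(M',\Lambda'_{kpq})=\chi(M',\Lambda'_0)+k(qp'-pq').$$
This is bounded above for $k\in\mathbb Z$ only if $qp'=pq'$. ∎

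The lemma applies to the kernel of any endomorphism of $U$ that preserves $W^\pm$. One consequence is an analogue of Schur's theorem on centralizers of differential operators.

**Corollary 2.** Let $L$ be regular of bi-order $(p,q)$, and let $d=\gcd(p,q)$. The spectral curve of a commutative algebra containing $L$ has at most $d$ irreducible components. If $d=1$, the centralizer of $L$ is a commutative domain.

*Proof.* The ratio in Lemma 1 lies in $\frac1d\mathbb Z$. The primitive idempotents of $R\otimes\mathbb C(E)$ split $U$ into nonzero summands, one for each component. Lemma 1 applies to each summand, and the ratios add up to $1$. So there are at most $d$ components.

If $d=1$, Lemma 1 shows that every nonzero element of the centralizer $C$ is injective on $U$. Hence $C\otimes_{\mathbb C[E]}\mathbb C(E)$ is a finite-dimensional division algebra over $\mathbb C(E)$. By Tsen's theorem it is commutative. ∎

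For $d>1$ the second statement fails: $T^p+T^{-q}$ commutes with $T$ and with every $d$-periodic sequence.

## 4. Proof of Theorem B

**Proposition 3.** Let $R$ be a domain. Every local datum with $\mu_P^++\mu_P^-=\mu$ for all $P$ extends to a nonspecial spectral datum in which $M$ is projective of rank $\mu$.

We first make $H^1(\mathcal F_n)$ vanish for all $n$ at once, using direct images of line bundles as in [BNR]. We then remove $H^0$ by elementary modifications, in the manner of Tyurin [Ty].

*Proof.* **Step 1: a cover.** Let $F$ be the fraction field of $R$ and $\Gamma$ its smooth projective model. Choose $h\in F$ that is finite and nonzero on $\Sigma$ and has a simple zero somewhere. By Eisenstein's criterion, $U=F(h^{1/\mu})$ has degree $\mu$ over $F$. It is the function field of a connected cover $Y\to\Gamma$ unramified over $\Sigma$.

Each $P\in\Sigma$ has $\mu$ preimages. Call $\mu_P^+$ of them positive and the other $\mu_P^-$ negative. The polar divisor of $E$ on $Y$ splits accordingly as $D_++D_-$, with $\deg D_+=p$ and $\deg D_-=q$.

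We have $\hat U=\prod_QK_Q$, the product being over the poles of $E$ on $Y$. As $\hat R$-modules, identify $W^+$ with the product over the positive points and $W^-$ with the product over the negative points. Let $O^\pm\subset W^\pm$ be the products of the corresponding power series rings.

**Step 2: uniform vanishing of $H^1$.** Choose $c\geq0$ with $t^cO^\pm\subset\Lambda_0^\pm$. Then
$$\Lambda_n\supset t^{\,c-\lfloor n/p\rfloor}O^+\oplus t^{\,c+\lceil n/q\rceil}O^-.$$
The right side is the lattice of formal sections at infinity of $\mathcal O_Y(G_n)$, where
$$G_n=(\lfloor n/p\rfloor-c)D_+-(\lceil n/q\rceil+c)D_-.$$
The degrees of these divisors are bounded below independently of $n$:
$$\deg G_n\ge-(c+1)(p+q).$$

Let $Y_0$ be the complement in $Y$ of the poles of $E$. Choose a divisor $D_0$ on $Y_0$ of degree greater than $2g(Y)-2+(c+1)(p+q)$. Then $H^1(Y,\mathcal O(D_0+G_n))=0$ for all $n$. Taking direct images under $E$, we get
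$$H^0(Y_0,\mathcal O(D_0))+\Lambda_n=\hat U\qquad\text{for all }n.$$
The first summand is finitely generated over $R$. Clearing denominators, we enlarge it to a free $R$-submodule $M\subset U$ of rank $\mu$. Then $\hat M=\hat U$ and
$$M+\Lambda_n=\hat U\qquad\text{for all }n. \tag{5}$$

**Step 3: removing $H^0$.** Suppose $M\subset U$ is projective of rank $\mu$ and satisfies (5). Both $\Lambda_n$ and $\Lambda_{n+1}$ have codimension one in $\Lambda^+_{n+1}\oplus\Lambda_n^-$. By (2) and (5), the number $\delta=\dim(M\cap\Lambda_n)$ is independent of $n$.

If $\delta>0$, choose $0\ne s_n\in M\cap\Lambda_n$ for each $n$. Each $s_n$ vanishes at finitely many points. So there is a smooth point $x\in\operatorname{Spec}R$ at which none of them vanishes. Choose a linear form $\ell$ on $M/\mathfrak m_xM$ with $\ell(s_n)\ne0$ for all $n$. This excludes countably many hyperplanes.

Let $M'\subset M$ be the kernel of $\ell$. It agrees with $M$ away from $x$ and is torsion-free at the smooth point $x$, so it is projective of rank $\mu$. For every $n$ we have $M=M'\oplus\mathbb Cs_n$ with $s_n\in\Lambda_n$. Hence $M'$ satisfies (5), and $\dim(M'\cap\Lambda_n)=\delta-1$.

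After $\delta$ such steps the datum is nonspecial. ∎

**Interleaving.** We need a slight extension of the direct sum construction in [KN, §2.1]. Let $d=d_1+\dots+d_s$ with all $d_j\geq1$. Partition $\mathbb Z$ into sets $S_j$, where $S_j$ is a union of $d_j$ residue classes modulo $d$. Increasing bijections $\sigma_j:\mathbb Z\to S_j$ give a block diagonal embedding $\mathcal D^s\to\mathcal D$.

We have $\sigma_j(n+d_j)=\sigma_j(n)+d$. Therefore regular operators of bi-orders $(ad_j,bd_j)$ combine into a regular operator of bi-order $(ad,bd)$. Its spaces $V^\pm$ are the direct sums of those of the blocks.

*Proof of Theorem B.* Suppose a realization is given. The algebra $R\otimes\mathbb C(E)$ is the product of the function fields $F_j$ of the components. Accordingly $U=\bigoplus U_j$, with $U_j\ne0$ by faithfulness. For $P\in\Sigma_j$ we have $\mu_P^++\mu_P^-=\dim_{F_j}U_j$, which is condition 1. Lemma 1 gives $p_j/p=q_j/q$. As $p_j+q_j>0$, condition 2 follows.

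Conversely, assume both conditions. Embed $R$ in the product of its quotients $R_j$ by the minimal primes. Each $R_j$ is a domain, free of finite rank over $\mathbb C[E]$. By Proposition 3 and Theorem A, it has a realization with the given multiplicities, for any choice of chains. In it $E$ has bi-order $(p_j,q_j)$.

By condition 2, $(p_j,q_j)=d_j(a,b)$ for one coprime pair $(a,b)$ and positive integers $d_j$. Interleaving gives the required realization of $R$. ∎

## 5. Proof of Theorem C

### 5.1. The definition of type

Let $L,A$ be as in (1), and take $R=\mathbb C[L,A]$ and $E=L$. For $w$ in the field $\bar K$ of Puiseux series, let $\mu^\pm(w)$ be its algebraic multiplicity as an eigenvalue of $A$ on $V^\pm$.

These are the multiplicities of [KN, §2.2]. Their spaces of formal solutions are $\operatorname{Hom}_K(V^\pm,\mathbb C((z)))$, with $t=z^{r_\pm n_\pm}$. A homomorphism $\phi$ corresponds to the solution $\phi(e_n)$.

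By (3), $A^{n_\pm}L^{-m_\pm}$ maps $\Lambda_0^\pm$ onto itself. So $\mu^\pm(w)>0$ implies
$$w=cE^{m_\pm/n_\pm}+\text{lower terms},\qquad c\ne0.$$
It follows that the number of conjugates of $w$ over $K$ is divisible by $n_\pm$. It also follows that $(n_+,m_+)=(n_-,m_-)$ if both multiplicities are positive.

Conjugate eigenvalues have equal multiplicities. Divide each conjugacy class into packets of $n_\pm$ elements. The *type* has one entry $(\mu^+(w)|\mu^-(w))$ for each packet. This is the normalization $\sum_i\mu_i^\pm=r_\pm$ of [KN], where a packet consists of the branches of one series in $E^{-1/n_\pm}$. All packets in our constructions will be of that form.

### 5.2. Necessity

The characteristic polynomial of $A$ on $U$ is the product of those on $V^+$ and $V^-$. Let $\Phi_\mu$ be the product of its distinct monic irreducible factors over $\mathbb C(E)$ that have exponent exactly $\mu$. The roots of $\Phi_\mu$ are precisely the $w$ with $\mu^+(w)+\mu^-(w)=\mu$.

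Apply Lemma 1 to $U'=\ker\Phi_\mu(A)^\mu$. Here
$$p'=n_+r_+(\mu),\quad q'=n_-r_-(\mu),\qquad p=n_+r_+,\quad q=n_-r_-.$$
Hence the type is balanced.

### 5.3. Sufficiency

Take a balanced list and pairs $(n_\pm,m_\pm)$ as in the theorem. Put $(n_i,m_i)=(n_+,m_+)$ if $\mu_i^+>0$, and $(n_i,m_i)=(n_-,m_-)$ if $\mu_i^->0$. The two rules agree on glued entries. Choose distinct $a_i\in\mathbb C$, and nonzero $c_i\in\mathbb C$ with distinct absolute values.

For each value $\mu$ that occurs, let $I_\mu=\{i:\mu_i^++\mu_i^-=\mu\}$. Let $R_\mu$ be the ring of regular functions on $\mathbb P^1\setminus\{a_i:i\in I_\mu\}$. With $z_i=x-a_i$, put
$$E=\sum_{i\in I_\mu}z_i^{-n_i},\qquad w=\sum_{i\in I_\mu}c_iz_i^{-m_i}.$$
Then $R_\mu$ is free of finite rank over $\mathbb C[E]$. Define
$$W^\pm=\bigoplus_{i\in I_\mu}\mathbb C((z_i))^{\mu_i^\pm},\qquad \Lambda_0^\pm=\bigoplus_{i\in I_\mu}\mathbb C[[z_i]]^{\mu_i^\pm}.$$

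The space $W^\pm$ has $r_\pm(\mu)$ coordinates, and both numbers are positive by balance. Pass from $\Lambda_n^\pm$ to $\Lambda^\pm_{n+1}$ by multiplying one coordinate by the corresponding $z_i^{\mp1}$, running through the coordinates cyclically. This is a local datum, and
$$E\Lambda_n^\pm=\Lambda^\pm_{n\pm r_\pm(\mu)n_\pm},\qquad w\Lambda_n^\pm=\Lambda^\pm_{n\pm r_\pm(\mu)m_\pm}.$$
By Proposition 3 and Theorem A, $E$ and $w$ are realized by commuting regular operators $L_\mu,A_\mu$. Their bi-orders are given by (1), with $r_\pm(\mu)$ in place of $r_\pm$.

Write $(r_+,r_-)=d(a,b)$ with $a,b$ coprime. By balance, $(r_+(\mu),r_-(\mu))=d_\mu(a,b)$ for positive integers $d_\mu$ with sum $d$. Interleaving the pairs $(L_\mu,A_\mu)$ gives a commuting pair $(L,A)$ with bi-orders (1).

The eigenvalues of $w$ on the $K$-space $\mathbb C((z_i))$ are the $n_i$ branches of a series $c_iE^{m_i/n_i}+\cdots$. They are distinct because $\gcd(n_i,m_i)=1$. Different indices $i$ give different eigenvalues, because the $|c_i|$ are distinct. So $(L,A)$ has the prescribed type.

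### 5.4. Irreducibility

Assume $m_\pm>n_\pm$. Use §5.3 to construct a pair $(L,A)$ of the given type with $m_\pm-n_\pm$ in place of $m_\pm$. Let $(p,q)$ be the bi-order of $L$, and choose the gauge so that $u_p=1$. We apply a Darboux transformation.

The space of solutions of $Ly=0$ has dimension $p+q$, and any $p+q$ consecutive values of $y$ are coordinates on it. Take a nowhere vanishing solution $y$, and put
$$f(n)=y_{n+1}/y_n,\qquad \Delta=T-f.$$
The identity $T^{k+1}=T^k\Delta+f(n+k)T^k$ shows that every operator is congruent to a sequence modulo $\mathcal D\Delta$. Since $Ly=\Delta y=0$, we get $L=C\Delta$ for some $C\in\mathcal D$. The extreme terms of $C$ have degrees $p-1$ and $-q$, and their coefficients vanish nowhere.

Define
$$L'=\Delta C,\qquad A'=\Delta AC.$$
These operators are regular with bi-orders (1). They commute, since $L'A'=\Delta LAC=\Delta ALC=A'L'$. Moreover,
$$L'\Delta=\Delta L,\qquad A'\Delta=\Delta(AL),$$
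and $\Delta$ is a homeomorphism of each of $V^+$ and $V^-$. So the eigenvalues of $A'$ are those of $A$ multiplied by $E$, and the type is unchanged.

Comparing coefficients of $T^p$ in $L'\Delta=\Delta L$ gives
$$u'_{p-1}(n)=u_{p-1}(n+1)+\frac{y_{n+p+1}}{y_{n+p}}-\frac{y_{n+1}}{y_n}.$$
The linear forms $y_n,\dots,y_{n+p}$ on $\ker L$ are independent. Hence this rational function of $y$ has a pole along $y_n=0$, and so is not identically zero. We may therefore choose $y$ such that $y_n\ne0$ and $u'_{p-1}(n)\neq0$ for all $n$.

Suppose that $S\subset\mathbb Z$ is nonempty and that the span of the $e_n$, $n\in S$, is invariant under $L'$. Then $S$ is stable under adding $p$, $p-1$ and $-q$. These numbers generate $\mathbb Z$ as a semigroup, so $S=\mathbb Z$. Thus $(L',A')$ is irreducible, and Theorem C is proved. ∎

### 5.5. An explicit counterexample to (C3)

Let $a(n)=0$ if $3\mid n$, and $a(n)=1$ otherwise. Then $(aT^2)^3=0$, so $B=(1+aT^2)T$ is invertible in $\mathcal D$, with
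$$B^{-1}=T^{-1}-a(n-1)T+(1-a(n))T^3.$$
The commuting operators
$$\begin{aligned}L&=B+B^{-1}=T^3+(1-a(n-1))T+T^{-1},\\ A&=B-B^{-1}=(2a(n)-1)T^3+(1+a(n-1))T-T^{-1}\end{aligned}$$
are regular of bi-order $(3,1)$. The pair is irreducible, because $3$ and $-1$ generate $\mathbb Z$ as a semigroup.

Since $A^2=L^2-4$ and $w^2-E^2+4$ is irreducible, the characteristic polynomial of $A$ is $(w^2-E^2+4)^2$. There are two eigenvalues, each of total multiplicity $2$, and $\dim_KV^-=1$. So the type is $\{(2|0),(1|1)\}$.

## 6. Proofs of Theorems D and E

We use the following criterion. Suppose $\hat M=M\oplus\Lambda_0$, and let $\Lambda$ be a lattice with $t^k\Lambda_0\subset\Lambda\subset t^{-k}\Lambda_0$. Then $M\cap t^{-k}\Lambda_0$ embeds in the finite-dimensional space $N_k=t^{-k}\Lambda_0/t^k\Lambda_0$, and
$$\hat M=M\oplus\Lambda\iff N_k=(M\cap t^{-k}\Lambda_0)\oplus(\Lambda/t^k\Lambda_0). \tag{6}$$
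This follows from $M+t^{-k}\Lambda_0=\hat M$ and $M\cap t^k\Lambda_0=0$. When the dimensions match, the right side is the nonvanishing of one determinant.

### 6.1. Proof of Theorem D(1)

Fix a nonspecial datum. For each $P$, choose a local parameter $z_P$ in the fraction field $F$ of $R$, and $K_P$-bases of the components $W_P^\pm$. Consider the $\hat R$-linear maps
$$Z=\bigoplus_P\begin{pmatrix}0&Z_P^-\\ Z_P^+&0\end{pmatrix},\qquad Z_P^\pm:W_P^\pm\to W_P^\mp,$$
with entries in $t^c\mathbb C[[z_P]]$. Take $c$ so large that $Z\Lambda_0\subset t\Lambda_0$ for all such $Z$. There are $\nu$ arbitrary entries.

The map $g=1+Z$ is invertible and $g\Lambda_0=\Lambda_0$. So $(M,gW^\pm,g\Lambda_n^\pm)$ is a spectral datum whose local datum is isomorphic to the original one.

For fixed $k$, the action of $g$ on $N_k$ depends polynomially on finitely many coefficients of $Z$. By (6), the condition $\hat M=M\oplus g\Lambda_n$ has the form $\tau_n(Z)\ne0$, where $\tau_n$ is a polynomial in finitely many coefficients. It is a nonzero polynomial, because $\tau_n(0)\neq0$. Outside the hypersurfaces $\tau_n=0$, Theorem A gives a realization.

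The spaces $gW^\pm$ are the graphs of the maps $Z^\pm_P$, so different $Z$ give different splittings. Two members of the family are gauge equivalent only if an automorphism of $(M,\Lambda_0)$ carries one splitting to the other. By §2.1, the space $M\cap E\Lambda_0$ has dimension $p+q$ and generates $M$. Hence the group of these automorphisms embeds in $GL_{p+q}(\mathbb C)$. ∎

### 6.2. Proof of Theorem D(2)

Suppose $\nu=0$, and take any realization. Each component $U\otimes_FK_P$ of $\hat M$ lies entirely in $W^+$ or entirely in $W^-$. So all of $\operatorname{End}_RM$ preserves the splitting, and acts by difference operators by Theorem A(4).

Choose a field extension $F'/F$ of degree $\mu$, as in Proposition 3. Embed it in $\operatorname{End}_FU$ by the regular representation. Then $R'=F'\cap\operatorname{End}_RM$ is a commutative domain containing $R$. Its fraction field is $F'$, and $M$ has rank one over it. If $\mu>1$, then $R'\neq R$, so $R$ is not maximal.

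For the existence statement, use Proposition 3 to take $M$ projective. An element of $F$ that preserves $M$ then lies in $R$. By Theorem A(4), it suffices to find a nonspecial datum on $M$ whose splitting is preserved only by the scalars in $\operatorname{End}_FU$. This is automatic if $\mu=1$.

Suppose $\mu_P^+\mu_P^->0$ for some $P$, and use the family of §6.1. Let $F_1\subset K_P$ be the field generated by $F$ and the entries of the transition matrix between an $F$-basis of $U$ and the chosen basis of $W_P^+\oplus W_P^-$. It is finitely generated over $\mathbb C$.

*Claim.* There is a $Z$ with all $\tau_n(Z)\ne0$ such that the entries of $Z_P^+$ are algebraically independent over $F_1$.

Give the coefficient space $\mathbb C^{\mathbb N}$ the product of the usual topologies. It is a Baire space, and each set $\{\tau_n=0\}$ is closed and nowhere dense.

Write $F_1$ as the fraction field of a finitely generated $\mathbb C$-algebra $S$. The ring of polynomials over $S$ in $\mu_P^+\mu_P^-$ variables is a countable union of finite-dimensional $\mathbb C$-spaces $H$. Let $\Omega_H$ be the set of $Z$ such that some nonzero element of $H$ vanishes at $Z_P^+$. Evaluation is continuous coefficient by coefficient, and the unit sphere of $H$ is compact. So $\Omega_H$ is closed.

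Since $K_P$ has infinite transcendence degree over $\mathbb C$, there are power series $\xi_{ij}$ that are algebraically independent over $F_1$. For any complex polynomials $\pi_{ij}$ and any $k$, the series $t^c(\pi_{ij}(z_P)+z_P^k\xi_{ij})$ are also independent. Such tuples are dense, so $\Omega_H$ is nowhere dense. Baire's theorem proves the claim.

Take such a $Z$, and let $\phi\in\operatorname{End}_FU$ preserve $gW^+$. In the chosen basis at $P$, it has a block matrix $\begin{pmatrix}\alpha&\beta\\ \gamma&\delta\end{pmatrix}$ with entries in $F_1$. Invariance of the graph of $Z_P^+$ means that
$$\gamma+\delta Z_P^+=Z_P^+\alpha+Z_P^+\beta Z_P^+.$$
By independence, this is a polynomial identity in the entries of $Z_P^+$. Its terms of degrees $0$ and $2$ give $\gamma=0$ and $\beta=0$. Its terms of degree $1$ show that $\alpha$ and $\delta$ are the same scalar. So $\phi$ is scalar. ∎

### 6.3. Proof of Theorem E

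Statement 2 implies statement 1 by nonspeciality at $n=0$.

For the converse, put $l=r_++r_-$. Realize $\mathbb C[z^{-1}]$ by $z^{-1}\mapsto T^{r_+}+T^{-r_-}$. By §2.1, the datum $(M^0,W^\pm,\Lambda^\pm_n)$ of this realization can be written as
$$\hat M^0=\mathbb C((z))^l,\qquad \Lambda_0=\mathbb C[[z]]^l,\qquad M^0=z^{-1}\mathbb C[z^{-1}]^l.$$
Its lattices are $\mathbb C[[z]]$-modules with $z^{-1}\Lambda_n^\pm=\Lambda^\pm_{n\pm r_\pm}$.

Choose a local parameter $z$ at $P$ and a formal trivialization of $\mathcal F$ there. They embed $M=H^0(X\setminus P,\mathcal F)$ in $\mathbb C((z))^l$. By statement 1, $M$ is complementary to $\Lambda_0$. So it has a basis
$$z^{-j}\epsilon_i+b_{ij}(z),\qquad j\ge1,\quad 1\le i\le l,\quad b_{ij}\in\Lambda_0,$$
where the $\epsilon_i$ are the standard basis vectors.

Rescale the local parameter by substituting $sz$ for $z$, with $s\ne0$. This replaces the image of $M$ by the space $M_s$ with basis
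$$z^{-j}\epsilon_i+s^jb_{ij}(sz).$$
At $s=0$ this formula gives $M^0$.

Apply (6) with $z$ in place of $t$. The space $M_s$ is complementary to $\Lambda_n$ exactly when a certain polynomial in $s$ is nonzero. This polynomial is nonzero at $s=0$, because the datum of $M^0$ is nonspecial. Hence, for all but countably many $s\neq0$, the space $M_s$ is complementary to every $\Lambda_n$.

A function with a pole of order $k$ at $P$ is $z^{-k}$ times a unit, so it maps $\Lambda_n^\pm$ onto $\Lambda^\pm_{n\pm kr_\pm}$. Thus $(M_s,W^\pm,\Lambda_n^\pm)$ is a nonspecial spectral datum for $R$ with $\mathcal F_0=\mathcal F$. Parts 2 and 3 of Theorem A finish the proof. ∎
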